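# Near-Cubic Flip Sequences for Edge-Labelled Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose, Lubiw, Pathak and Verdonschot conjectured that one edge-labelled triangulation can be flipped to another whenever each label can reach its destination on its own. They also found a polygon for which this takes $\Omega(n^3)$ flips. Lubiw, Masárová and Wagner proved the conjecture with $O(n^7)$ flips.

We determine the correct exponent. For every simple polygon, $O(n^3)$ flips suffice, which is optimal. For every planar point set in general position, $O(n^3\log^2 n)$ flips suffice. Both proofs construct a single short flip sequence that passes through enough empty convex pentagons to generate all feasible permutations of the labels.

## 1 Introduction

A *flip* in a triangulation of a polygon or point set exchanges the two diagonals of an empty convex quadrilateral. In an *edge-labelled* triangulation the edges carry distinct labels, and the new diagonal inherits the label of the old one. The *orbit* of an edge consists of all edges to which its label can be carried by flips.

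If one edge-labelled triangulation can be flipped to another, then each label starts and ends in the same orbit. We call this the *orbit condition*. The Orbit Conjecture of Bose, Lubiw, Pathak and Verdonschot [5] states that the condition is also sufficient. They proved it for convex polygons, where the flip graph has diameter $\Theta(n\log n)$, and for spiral polygons, where the worst case is $\Theta(n^2)$. They also gave a polygon with two reflex chains that requires $\Omega(n^3)$ flips.

Lubiw, Masárová and Wagner [13] proved the conjecture for point sets, using $O(n^7)$ flips. They record $\Omega(n^3)$ as the best lower bound for point sets as well, and point out the gap. To our knowledge, neither bound has been improved since.

In this paper we show that the orbit condition guarantees a sequence of $O(n^3)$ flips in any simple polygon (Theorem 1). This matches the lower bound. For point sets we obtain $O(n^3\log^2 n)$ flips (Theorem 2). We have not been able to remove the logarithmic factor. The proofs do not assume the theorem of [13], so they also give a new proof of the Orbit Conjecture in both settings.

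Our approach is to share the cost of reaching a pentagon among many swaps. We construct one closed flip sequence of roughly quadratic length, during which enough pairs of labels meet in empty convex pentagons. Repeating it $O(n)$ times, with a different set of swaps each time, sorts the labels. The main difficulty is that the labels that arrive in a pentagon depend on the route taken to it.

## 2 Background

Unlabelled flip graphs of point sets and polygons are connected, and their worst-case diameter is $\Theta(n^2)$ [4, 11, 12]. Eppstein [9] introduced the *quadrilateral graph*, in which two edges are adjacent if they are the diagonals of an empty convex quadrilateral. Its components are the orbits. Connectivity of the labelled flip graph of a convex polygon was proved independently in [2] and [5].

Five flips exchange the labels on the two diagonals of a triangulated convex pentagon [5]. The central result of [13], proved topologically, is that such swaps generate every feasible permutation. Their bound comes from performing $O(n)$ swaps one at a time, at a cost of $O(n^6)$ each. Pilz [14] notes that their proof extends to polygons, and shows that finding a shortest sequence is NP-hard.

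We use three known results.

**Constrained flips** [4, 12]. Two triangulations of the same $n$-vertex point set or polygonal domain are joined by $O(n^2)$ flips that leave their common edges in place.

**Routing** (Alon, Chung and Graham [1]). Every permutation of the vertices of an $m$-vertex tree is a product of at most $3m$ permutations, each of which exchanges the endpoints of the edges in a matching.

**Random sampling** (Clarkson and Shor [7]). Suppose a trapezoid with vertical sides is crossed by a multiset of $w$ lines, of which $X$ pairs cross inside it. Choose $r$ of the lines at random, where $2\le r\le w$, and form their vertical decomposition inside the trapezoid. It has $O(r^2)$ pieces. If $w_i$ lines cross the $i$-th piece, then $\sum w_i^2$ has expectation $O(w^2/r+X)$. With probability at least $3/4$, every $w_i$ is $O((w/r)\log r)$.

Throughout, $P$ is a finite point set with no three points collinear and with distinct $x$-coordinates. A *region* is a closed simple polygon $Z$ whose reflex corners belong to $P$. Its *vertices* are the points of $P\cap Z$. Its *edges* are the segments in $Z$ that join two vertices, and the endpoints of an edge are *visible* from each other. A convex polygon spanned by vertices is *empty* if it lies in $Z$ and contains no other vertex.

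A *triangulation* of $Z$ is a maximal set of non-crossing edges. It divides the relative convex hull of the vertices into empty triangles. A triangulation of a subregion extends to one of $Z$, and flips in the subregion are flips in $Z$. A simple polygon is a region whose vertices are its corners. For a point set, we take $Z$ to be a large box.

## 3 Tours

In this section, we reduce the problem to finding one short flip sequence.

A *tour* is a closed flip sequence that returns every label to its starting edge. For example, any flip sequence followed by its reverse is a tour. The *swap graph* of a tour has the labels as its nodes. Two labels are adjacent if, at some moment, they lie on the two diagonals of a triangulated empty convex pentagon.

Suppose the labels are coloured, and the current triangulation contains a triangulation of a subregion $Y$. The colouring is *consistent on $Y$* if any two current edges in the same orbit of $Y$ carry the same colour. Flips inside $Y$ preserve this property. A tour of $Z$ is *complete* if colouring the labels by the components of its swap graph is consistent on $Z$. A complete tour can be started from any triangulation at an extra cost of $O(n^2)$ flips.

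**Lemma 1.** *Suppose a region with $n$ vertices has a complete tour of length $t$. Then any two edge-labelled triangulations that satisfy the orbit condition are joined by $O(nt+n^2)$ flips.*

*Proof.* Flip both triangulations to the starting triangulation $T$ of the tour, ignoring labels. The two resulting labellings differ by a permutation that preserves orbits. View the swap graph as a graph on the edges of $T$, and take a spanning forest. By completeness, the permutation preserves each tree. It is therefore a product of $O(n)$ matchings of the forest.

To apply one matching, run the tour, and insert a five-flip swap for each matched pair at a moment when the pair shares a pentagon. This takes $t+O(n)$ flips. ∎

## 4 Placing triangulations

We now associate triangulations with orders of the vertices, and describe how they change when the order changes. Fix a region with $n$ vertices. A vertex $a$ is an *apex* of an edge $uv$ if the triangle $uva$ is empty.

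**Lemma 2.** *Let $a,a'$ be apexes on the same side of $uv$, with $\angle uva<\angle uva'$. There are apexes $a=w_0,\dots,w_k=a'$ in the convex hull of $u,v,a,a'$ such that $\angle uvw_i$ increases with $i$, and each $uw_iw_{i+1}v$ is an empty convex quadrilateral.*

*Proof.* Neither triangle contains the apex of the other, so $va$ and $ua'$ cross at a point $o$. Let $H$ be the convex hull of the vertices in the triangle $oaa'$. Let $w_0,\dots,w_k$ be the part of its boundary that faces $o$.

The exterior of the region can enter this triangle only through $aa'$. It stays inside $H$, because reflex corners are vertices. Each line $w_iw_{i+1}$ separates $H$ from $o$, and hence from $u$ and $v$. The claims follow. ∎

An empty convex quadrilateral *extends across* a side $ab$ if inserting some vertex between $a$ and $b$ gives an empty convex pentagon. We call $abcd$, listed counter-clockwise, *tight* if it extends across neither $ab$ nor $cd$.

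**Lemma 3.** *There are $O(n^2)$ tight quadrilaterals.*

*Proof.* Rename a tight quadrilateral as $upqw$, where $u$ is leftmost and there is no extension across $pq$ or $wu$. We show that $u$, $q$ and the orientation determine it. Let $up'qw'$ be another one with the same orientation.

Suppose $\angle uqw'<\angle uqw$. Apply Lemma 2 to $w'$ and $w$. The apex just before $w$ extends $upqw$ across $wu$; the angle at $u$ stays convex because $u$ is leftmost. By symmetry, $w=w'$.

Now suppose $\angle uqp<\angle uqp'$. Apply Lemma 2 to $p$ and $p'$. The apex just after $p$ extends $upqw$ across $pq$; the angle at $q$ is at most $\angle p'qw<\pi$. By symmetry, $p=p'$. ∎

A linear order $\sigma$ of the vertices is *admissible* if, for each vertex $v$, the earlier vertices visible from $v$ lie in an open half-plane whose boundary passes through $v$. An edge $g$ is *lower* than an edge $e$ if both endpoints of $g$ precede the later endpoint of $e$. Of two crossing edges, exactly one is lower. A flip is *downward* if the new edge is the lower one.

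The next lemma gives a version of the placing triangulation [8].

**Lemma 4.** *If $\sigma$ is admissible, the edges that are not crossed by a lower edge form a triangulation $T_\sigma$. Every maximal sequence of downward flips has length $O(n^2)$ and ends in $T_\sigma$.*

*Proof.* A downward flip decreases the sum, over all current edges, of the rank of the later endpoint. This bounds the length.

Let $T$ admit no downward flip, and suppose that some edge of $T$ is crossed by a lower edge $g$. Let $v$ be the last endpoint of any edge of $T$ crossing $g$. Take a maximal run $vw_1,\dots,vw_k$ of consecutive edges at $v$ that cross $g$. Let $w_0$ and $w_{k+1}$ be the adjacent neighbours of $v$ on either side.

Every $w_i$ is an endpoint of $g$ or of an edge crossing $g$, so it precedes $v$. The vertices $w_1,\dots,w_k$ lie beyond the line through $g$, while $w_0$ and $w_{k+1}$ do not. Choose $w_i$ farthest beyond this line. The quadrilateral $vw_{i-1}w_iw_{i+1}$ is convex at $w_i$ by this choice, and at $v$ by admissibility. So $vw_i$ has a downward flip, a contradiction.

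Thus no edge of $T$ is crossed by a lower edge. Every other edge crosses an edge of $T$, which must be the lower of the two. ∎

Both admissibility and the direction of each flip depend only on the relative order of visible pairs. Hence so does $T_\sigma$.

**Lemma 5.** *Let $bc$ be an edge. Let $\sigma,\sigma'$ be admissible orders that differ by exchanging the consecutive vertices $c,b$, with $c$ first in $\sigma$. Call a vertex* early *if it precedes both. Assume that:*

- *every early vertex visible from $c$ lies to the left of the directed line $bc$;*
- *every vertex to the left of this line that is visible from both $b$ and $c$ is early.*

*Then $T_\sigma$ can be transformed into $T_{\sigma'}$ by flipping $ac$ to $bd$ once in each tight quadrilateral $abcd$, in a suitable order.*

*Proof.* By Lemma 4, every edge of $T_\sigma\setminus T_{\sigma'}$ joins $c$ to an early vertex. Every edge of $T_{\sigma'}\setminus T_\sigma$ joins $b$ to an early vertex.

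Call an edge *clear* if no edge between early vertices crosses it. An edge of $T_\sigma\cup T_{\sigma'}$ is clear if its later endpoint is $b$ or $c$. Conversely, a clear edge from $b$ to an early vertex belongs to $T_{\sigma'}$.

Perform $\sigma'$-downward flips from $T_\sigma$. We show by induction that only edges of $T_\sigma\cup T_{\sigma'}$ appear. A removed edge is not in $T_{\sigma'}$, so it is an edge $ac$ with $a$ early. It is clear, so the lower edge that replaces it is $bd$ for some early $d$. The quadrilateral is $abcd$ in counter-clockwise order, and its sides $ab,bc,cd$ are clear. An edge between early vertices that crossed $bd$ would also cross $bc$ or $cd$. So $bd$ is clear and belongs to $T_{\sigma'}$.

This quadrilateral is tight. Indeed, a vertex $w$ extending it across $ab$ or $cd$ would be early, and then $wd$ would cross $ab$, or $wa$ would cross $cd$.

Conversely, let $abcd$ be tight, so that $a$ and $d$ are early. Take a triangulation containing the triangle $acd$. Perform $\sigma$-downward flips on edges other than its sides for as long as possible. We claim that its sides then have no downward flip either.

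- The side $ad$ has none, because $c$ comes after $a$ and $d$.
- A downward flip of $cd$ would have a quadrilateral $acwd$ with $w$ early. Then $w$ is to the left of $bc$, so it extends $abcd$ across $cd$.
- A downward flip of $ac$ would have a quadrilateral $awcd$ with $w$ early. Then $\angle acw<\angle acb$, and so $\angle cab<\angle caw$. Apply Lemma 2 to the apexes $b$ and $w$ of $ca$. The apex just after $b$ extends $abcd$ across $ab$.

Hence $T_\sigma$ contains the triangle $acd$. The edge $ac$ is crossed by the $\sigma'$-lower edge $bd$, so it is flipped on the way to $T_{\sigma'}$. Until then the triangle $acd$ survives: $ad$ is never flipped, and flipping $cd$ requires the overlapping triangle $bcd$. The flip of $ac$ therefore takes place in $abcd$. ∎

## 5 Simple polygons

In this section, we construct a complete tour of quadratic length for any simple polygon. We prove a relative version, which we also need for point sets.

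**Lemma 6.** *Let a chord $K$, containing no vertex, split a region $Z$ with $n$ vertices into regions $Z'$ and $N$. Suppose all vertices of $N$ lie on the boundary of $Z$. Starting from any triangulation of $Z$ that contains a triangulation of $Z'$, there is a tour of length $O(n^2)$ with the following property. Every colouring that is constant on the components of its swap graph, and consistent on $Z'$, is consistent on $Z$.*

We call the vertices of $Z'$ *base* vertices and those of $N$ *outer* vertices. Let $A$ be the common boundary of $N$ and $Z$, directed counter-clockwise. It orders the outer vertices.

The intersection of an empty convex polygon with $N$ has all its corners on the boundary of $N$. This gives the following fact.

> **(C)** The outer vertices of an empty convex polygon are consecutive. Starting from the first, their counter-clockwise order is their order along $A$.

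Bend each side of $Z$ slightly outwards at a new generic corner, after splitting it at any vertices it contains. This changes neither the vertices nor the edges. We may therefore assume that no side lies on a line through two vertices, and that two such lines meet on the boundary only at a vertex.

### 5.1 Moving a source along the boundary

We move a *source* $x$ along $A$ and maintain its shortest-path tree to all the vertices. Such trees and their funnels are standard [10], as is maintaining them under motion [3].

Let $\sigma_x$ be the preorder of this tree, with children taken clockwise. At the root, we start from the side along which the source arrives. At any other node, we start from the edge to its parent. For an outer vertex $b$, the *angle* of an edge at $b$ is likewise measured clockwise from the arriving side.

Suppose $v$ has parent $o$, and $w$ is visible from $v$ but is neither its parent nor its child. The shortest paths to $v$ and $w$ bound a funnel that is convex at $v$. Hence

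$$w \text{ precedes } v \iff w \text{ lies to the left of the directed line } ov. \tag{1}$$

In particular, $\sigma_x$ is admissible.

The tree changes only when $x$ reaches a vertex, or when it is collinear with two vertices $b,c$ that it sees, with $b$ the nearer one.

- **Collinearity.** If the boundary touches $xc$ at $b$ from the left, then $c$ changes from the last child of $b$ to its next sibling. The order is unchanged. Otherwise $b$ jumps from just after the subtree of $c$ to just before it.
- **Reaching a vertex $b$.** Just before $x$ arrives, the order is $\sigma_b$, except that $b$ comes after the subtrees of those children $c$ for which $bc$ has angle less than $\pi$. We let $b$ jump over these subtrees one at a time. This produces $\sigma_b$, which is also the order just after $x$ leaves $b$.

We call each jump an *event* for the directed edge $bc$. A directed edge has at most one event.

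The intermediate orders at a vertex $b$ are admissible. The earlier vertices visible from $b$ have angle less than $\pi$, and every other vertex has no more predecessors than it has in $\sigma_b$.

At an event, no proper descendant of $c$ is visible from $b$, since that would give a shorter path. So $\{b,c\}$ is the only visible pair that changes order, and we may treat $b$ and $c$ as consecutive. Applying (1) at $c$ verifies the hypotheses of Lemma 5. We can therefore maintain $T_{\sigma_x}$ by flips. By Lemma 3, the entire sweep takes $O(n^2)$ flips.

The moment when the order is $\sigma_b$ is the *visit* of $b$. From then on $b$ is *passed*; before then it is *unpassed*. Base vertices are neither.

At the visit of $b$, every edge $by$ is present. To see this, suppose an edge crosses $by$, and let $z$ be its endpoint to the right of $by$. The shortest path from $b$ to $z$ lies in the triangle spanned by $b$, $z$ and the crossing point. So $z$ comes after $y$, and the crossing edge is not lower than $by$.

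We need two more properties of the sweep.

**Lemma 7.**

(a) *Suppose the sweep flips $ac$ to $bd$ at an event for $bc$, and one of the four vertices is unpassed. Then the list $b,c,d,a$ consists of unpassed vertices, then base vertices, then passed vertices. The last two groups may be empty, and the unpassed vertices appear in their order along $A$.*

(b) *Let $abcd$ be tight, with $b$ outer. Suppose that $a$ is an outer vertex before $b$, or that $a,c,d$ are base vertices. Then the sweep flips $ac$ to $bd$ before the visit of $b$. If $a$ is outer, this happens after the visit of $a$.*

*Proof.* (a) Suppose $b$ is outer. Either $x=b$, or the segment $bx$ leaves $b$ between the arriving side and $ba$. In both cases $x$ lies on the part of the boundary of $N$ cut off by the side $ab$. Walk counter-clockwise around $N$ from $x$. We meet $b,c,d,a$ in this order, where base vertices count as being met on $K$. This gives the claim.

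Suppose instead that $b$ is a base vertex. Then $xb$ crosses $K$, so $c$ is a base vertex too. Let $w\in\{a,d\}$ be outer. Inside $N$, the segments $xb$ and $wb$ are disjoint chords from $A$ to $K$, and the second lies to the left of the first. Hence $w$ is passed, and none of the four vertices is unpassed.

(b) If $bc$ has angle less than $\pi$, it has an event at $b$. Otherwise, extend $cb$ beyond $b$ until it hits the boundary at a point $x$. This extension leaves $b$ between the arriving side and $ba$.

If $a$ is outer, then $x$ lies on $A$ between $a$ and $b$. If $a$ and $c$ are base vertices, then $cb$ already crosses $K$, so $x$ lies on $A$ before $b$. In both cases $bc$ has an event at $x$, and Lemma 5 provides the flip. ∎

### 5.2 Following the labels

*Proof of Lemma 6.* Call an edge a *base edge* if both endpoints are base vertices. Such an edge lies in $Z'$.

First flip inside $Z'$ to obtain the base edges of the initial triangulation of the sweep. Keeping those edges in place, flip to that triangulation. Then run the sweep.

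At the visit of $b$, any empty convex pentagon with vertex $b$ can be formed by a detour of $O(n)$ flips. Indeed, all four edges from $b$ to the pentagon are present, so every edge crossing one of its sides is incident to $b$. Among the edges crossing a given side, the one whose other endpoint is farthest from the line through that side can be flipped away. Repeating this forms the pentagon without moving the labels on its two diagonals at $b$. We then undo the detour.

Each detour contributes an edge to the swap graph. We keep only a spanning forest of these edges, which requires $O(n)$ detours. Finally, we reverse the whole sequence. The result is a tour of length $O(n^2)$.

Fix a colouring as in the lemma. We define a colour $\chi(e)$ for every edge $e$. For a base edge, it is the colour of its orbit in $Z'$. For any other edge, it is the colour it carries at the visit of its first outer endpoint.

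At any moment, call an edge *settled* if it is a base edge or has a passed endpoint. We prove the following statements by induction over the outer vertices $b$, in order.

1. Until and including the visit of $b$, every settled edge $e$ of the current triangulation carries colour $\chi(e)$.
2. If both diagonals of an empty convex quadrilateral are settled at the visit of $b$, then $\chi$ agrees on them.
3. At any moment, a current edge $e$ whose first unpassed endpoint is $b$ carries colour $\chi(e)$.

At the start, only base edges are settled, and the first two statements hold by consistency on $Z'$.

*Statement 1.* By Lemma 7(a), flipping an unsettled edge produces an unsettled edge. So before the visit of $b$, a settled edge can only be created from a settled edge. Statement 2 for the earlier vertices shows that such flips respect $\chi$. Edges that become settled at the visit of $b$ carry the right colour by definition.

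In particular, all edges at $b$ carry their colour $\chi$ at this visit. By the choice of detours:

> **(D)** In every empty convex pentagon with vertex $b$, the two diagonals at $b$ have the same value of $\chi$.

*Statements 2 and 3.* Consider the following claim about counter-clockwise empty convex quadrilaterals $abcd$.

> **(∗)** If $a$ is an outer vertex before $b$, or if $a,c,d$ are base vertices, then $\chi(ac)=\chi(bd)$.

By (C), this covers every quadrilateral that is new in Statement 2.

We first explain how (∗) gives Statement 3. Let $by$ be a current edge whose first unpassed endpoint is $b$. If it survives until the visit of $b$, it carries $\chi(by)$. Otherwise, by Lemma 7(a), it is flipped in a quadrilateral $b'bd'y$, where $b'$ is unpassed and comes before $b$. The new edge $b'd'$ has $b'$ as its first unpassed endpoint. It carries $\chi(b'd')$, by Statement 3 for $b'$. This equals $\chi(by)$ by (∗).

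This argument uses (∗) only when its first vertex is unpassed at the moment in question.

We now prove (∗) by induction on the angle of $ba$, from small to large. For fixed $a$, we use induction on the angle of $bd$, from large to small. There are three cases.

*The quadrilateral extends across $ab$ by a vertex $p$.* By (C), either $p$ is an outer vertex before $b$, or $p,a,c,d$ are all base vertices. Then
$$\chi(ac)=\chi(pd)=\chi(ba)=\chi(bd).$$
The first equality is Statement 2 for $apcd$, whose diagonals are settled before the visit of $b$. The second is (∗) for $pbda$, since $bp$ has smaller angle than $ba$. The third is (D).

*The quadrilateral extends across $cd$ by a vertex $p$.* By (C), the quadrilateral $abcp$ satisfies the hypothesis of (∗). Since $bp$ has larger angle than $bd$, induction and (D) give
$$\chi(ac)=\chi(bp)=\chi(bd).$$

*The quadrilateral is tight.* By Lemma 7(b), the sweep flips $ac$ to $bd$ at a moment when $ac$ is settled and $b$ is unpassed. The label has colour $\chi(ac)$ by Statement 1. By Lemma 7(a), the first unpassed endpoint of $bd$ is $b$.

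Apply the argument for Statement 3 to $bd$. It uses (∗) only for an unpassed vertex $b'$ before $b$. The chord $bb'$ cuts off a part of $N$ that contains only unpassed vertices, whereas $a$ is passed or is a base vertex. So $bb'$ has smaller angle than $ba$, and this instance of (∗) is already proved. Hence the label has colour $\chi(bd)$.

This completes both inductions. After the last visit, every edge is settled. Thus $\chi$ is constant on orbits, and each current edge carries its colour $\chi$. The colouring is consistent on $Z$. ∎

**Theorem 1.** *Consider two edge-labelled triangulations of a simple polygon with $n$ vertices, no three collinear. If they satisfy the orbit condition, then $O(n^3)$ flips transform one into the other. This is optimal in the worst case.*

*Proof.* Apply Lemma 6 with a short chord that cuts off one convex corner. The resulting region $Z'$ has one vertex and no edges, so the tour is complete. Lemma 1 gives the upper bound. The augmented channel of [5] has a flip graph of diameter $\Theta(n^3)$. ∎

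## 6 Point sets

In this section, we cover the empty pentagons of a point set by regions to which Lemma 6 applies. We first show how to combine tours of overlapping regions.

### 6.1 Combining subregions

From now on, $\sigma$ orders the vertices from right to left. This order is admissible in every region, and we write $T(Y)$ for the triangulation $T_\sigma$ of a region $Y$.

Fix a labelling of $T(Z)$. A labelled triangulation is *ascended* if it is obtained from $T(Z)$ by reversing a sequence of downward flips.

Suppose an ascended triangulation contains $T(Y)$, where $Y$ has $k$ vertices. By Lemma 4, we can replace $T(Y)$ by any triangulation of $Y$ with $O(k^2)$ flips inside $Y$, and the result is again ascended. In particular, we can reach $T(Y')$ in this way for any subregion $Y'$ of $Y$.

Let $\ell$ be a vertical line through no vertex. A colouring of the labels is *good beyond $\ell$* if there is a function $\chi$ on the edges to the right of $\ell$ such that:

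- $\chi$ agrees with the colours carried by the edges of $T(Z)$ there;
- $\chi$ agrees on the two diagonals of every empty convex quadrilateral there.

Every colouring is good beyond a line to the right of all the vertices. If it is good beyond a line to their left, it is consistent on $Z$.

**Lemma 8.** *Let a colouring be good beyond $\ell$, and let $v$ be the first vertex to the left of $\ell$.*

(a) *In an ascended triangulation, every edge $e$ to the right of $\ell$ carries colour $\chi(e)$.*

(b) *Suppose each empty convex pentagon with leftmost vertex $v$ lies in a subregion $Y$ on which the colouring is consistent, in some ascended triangulation containing $T(Y)$. Then the colouring is good beyond a line just to the left of $v$.*

*Proof.* (a) Follow the label of $e$ along the downward flips to $T(Z)$. A downward flip removes the diagonal at the leftmost vertex of its quadrilateral. So every quadrilateral in which this label is flipped lies to the right of $\ell$.

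(b) Let $vpqrs$ be such a pentagon, listed in either orientation. Ascend inside $Y$ to a triangulation containing the diagonals $ps$ and $qs$. They lie in the same orbit of $Y$, so they carry the same colour. By (a),
$$\chi(ps)=\chi(qs). \tag{2}$$

We extend $\chi$ to the edges $vb$ with $b$ to the right of $v$. If there is an empty convex quadrilateral $vabc$ with leftmost vertex $v$, put $\chi(vb)=\chi(ac)$. Such an edge $vb$ is not in $T(Z)$, because it is crossed by a lower edge. For the remaining edges, use the colour in $T(Z)$ if the edge is present, and any colour otherwise.

It remains to show that the choice of $a$ and $c$ is immaterial. Let $a'$ be an apex of $vb$ to the right of $v$, on the same side as $a$, with $\angle vba'<\angle vba$. Lemma 2 gives apexes $a'=w_0,\dots,w_k=a$. Each $vw_iw_{i+1}bc$ is an empty convex pentagon, so (2) gives $\chi(a'c)=\chi(ac)$. The same argument applies to $c$. Given two choices of quadrilateral, we can therefore move both to the one that uses the apex of smaller angle on each side. ∎

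Taking each pentagon as its own subregion shows that every region has a complete tour, of length bounded in terms of its number of vertices.

### 6.2 Covering the pentagons that cross a line

Let $Z$ be an $x$-monotone region, and let $L$ be a vertical line that cuts it and contains no vertex. Give the vertices positive integer weights with total $m$.

We use the usual duality between points and non-vertical lines. A *cell* is a trapezoid with vertical sides in the dual plane, whose top and bottom lie on lines dual to vertices. Either of these two bounds may be absent. Equivalently, a cell consists of the lines whose slopes lie in an interval and that pass on or below one vertex and on or above another.

The *weight* $w(\Delta)$ of a cell $\Delta$ is the total weight of the vertices whose dual lines cross its interior. The following construction is a form of Chazelle's hierarchical cuttings [6].

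**Lemma 9.** *There is a tree of cells whose root contains the lines through all pairs of vertices, such that:*

- *each internal cell has positive weight and is subdivided into $O(1)$ children;*
- *each leaf has weight zero;*
- $\sum_\Delta w(\Delta)^2=O(m^2\log m)$.

*Proof.* The root consists of all lines with slope in a sufficiently large interval. Count each dual line with multiplicity equal to its weight, and fix a large constant $r$.

A cell of weight at most $r$ is subdivided using all the lines that cross it. For any other cell $\Delta$, random sampling gives a subdivision in which each child has weight at most $w(\Delta)/2$ and
$$\sum_{\Delta'\text{ child of }\Delta}w(\Delta')^2\le \tfrac12 w(\Delta)^2+O(X_\Delta).$$
Here $X_\Delta$ counts the pairs of lines that cross inside $\Delta$.

The tree has depth $O(\log m)$. On each level, the numbers $X_\Delta$ sum to at most $m^2$. By induction, the squared weights on each level sum to $O(m^2)$. ∎

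The *zone* of a cell is the union of its lines. The only reflex corners of a zone are the vertices that define its top and bottom.

Intersect the interior of the zone of $\Delta$ with the interior of $Z$. Let $Y(\Delta)$ be the closure of the component that meets $L$, and discard $\Delta$ if there is none. Then $Y(\Delta)$ is an $x$-monotone region, and it contains $Y(\Delta')$ for each child $\Delta'$.

The dual line of every vertex of $Y(\Delta)$ meets $\Delta$. At most ten of these lines miss the interior of $\Delta$: the top, the bottom, and at most two through each corner.

**Lemma 10.** *For each internal cell $\Delta$, there are $O(1)$ subregions $\Pi$ of $Y(\Delta)$ with the following properties.*

(a) *The line $L$ splits $\Pi$ into parts $Z'$ and $N$. The part $Z'$ is all of $Y(\Delta)$ on one side of $L$, and all vertices of $N$ lie on the boundary of $\Pi$.*

(b) *Every empty convex pentagon of $Z$ that crosses $L$ lies in one of these regions for some $\Delta$, or in $Y(\Delta)$ for a leaf $\Delta$.*

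*Proof.* Let $y$ be a vertex that defines the top or bottom of a child of $\Delta$, or a point at infinity given by one of its two bounding slopes. In the latter case, perturb the slope very slightly so that it is not the slope of any pair of vertices.

For each such $y$ and each side of $L$, construct $\Pi$ from $Y(\Delta)$ as follows. If $y$ is a finite point on the chosen side, first discard everything beyond a vertical line just short of $y$. Then, from each interior vertex on that side, draw a segment along the line through $y$, heading away from $L$, until it meets the boundary. These segments are disjoint. Cut a thin notch along each one, with its tip at the vertex. This gives $O(1)$ regions satisfying (a).

Now let $Q$ be an empty convex pentagon crossing $L$. Let $\ell^+$ and $\ell^-$ be the lines through its upper and lower sides at $L$. Let $W$ be the set of points on or below $\ell^+$ and on or above $\ell^-$. Then $W$ is convex, $Q\subseteq W$, and $W\cap L=Q\cap L$.

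Take a deepest cell $\Delta$ that contains the dual segment from $\ell^+$ to $\ell^-$. The lines of this segment cover $W$, so $Q\subseteq Y(\Delta)$. If $\Delta$ is a leaf, we are done.

Otherwise, some child contains an initial piece of the segment but not all of it. One of the constraints defining this child holds strictly for $\ell^+$ and fails for $\ell^-$. For the corresponding $y$, we choose a side of $L$ as follows.

- If $y$ lies in the interior of $W$, choose the side that does not contain $y$.
- If $y$ lies above $\ell^+$ and below $\ell^-$, choose the side containing $y$. The two lines meet at an $x$-coordinate between $y$ and $L$, so no part of $Q$ is discarded.
- If $y$ is at infinity, its slope is strictly between those of $\ell^+$ and $\ell^-$. Choose the side on which the two lines meet.

In each case, take a point $o$ of $Q$ on the chosen side, and move from $o$ to $L$ along the line through $y$. We stay in $W$, so we arrive in $Q\cap L$. By convexity, the whole segment lies in $Q$.

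Suppose the segment drawn from a vertex $p$ met $Q$ at a point $o\ne p$. Then $p$ would lie in the relative interior of a segment in $Q$. This is impossible, since $Q$ is empty and convex. Sufficiently thin notches therefore leave $Q$ intact. ∎

### 6.3 The recursion

Let $\tau(n)$ be the least number such that every $x$-monotone region with at most $n$ vertices has a complete tour of length at most $\tau(n)$.

**Lemma 11.** $\tau(n)=O(n^2\log^2 n)$.

*Proof.* Let $Z$ be an $x$-monotone region with $n$ vertices. Divide it into $s$ vertical slabs, each with at most $\lceil n/s\rceil$ vertices. We will take $s$ to be a large constant times $\log n$.

*Construction.* Start at $T(Z)$. For each slab, ascend to the part of $Z$ in that slab, run a complete tour there, and return.

For each slab except the rightmost, we also do the following. Let $L$ be its right boundary, and discard the part of $Z$ to the left of the slab. Give the vertices in the slab weight $s$, and all other vertices weight 1. The total weight is at most $3n$. Apply Lemmas 9 and 10.

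Traverse the tree of cells depth-first. Ascend from $T(Y(\Delta))$ to $T(Y(\Delta'))$ when entering a child, and retrace these flips when leaving it. At a leaf, run a complete tour of $Y(\Delta)$.

At an internal cell, treat each region $\Pi$ as follows.

1. Ascend to $T(\Pi)$, and then inside $\Pi$ to a triangulation containing a triangulation of $Z'$.
2. If $Z'$ is to the left of $L$, run a complete tour of $Z'$. This region lies in the slab.
3. Run the tour of Lemma 6, and retrace step 1.

*Completeness.* Colour the labels by the components of the swap graph of the entire tour. We apply Lemma 8(b) to the vertices $v$ from right to left. Let $Q$ be an empty convex pentagon with leftmost vertex $v$.

If $Q$ lies in one slab, the complete tour of that slab gives the required consistency. Otherwise, $Q$ crosses the right boundary $L$ of the slab of $v$. By Lemma 10, it lies in a leaf region or in some $\Pi$. Leaf regions receive complete tours, so consider $\Pi$.

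If $Z'$ is to the left of $L$, the colouring is consistent on $Z'$ by step 2. If $Z'$ is to the right of $L$, then it lies to the right of $v$. It is then consistent on $Z'$ by the induction hypothesis and Lemma 8(a). In both cases, Lemma 6 shows that the colouring is consistent on $\Pi$. Thus Lemma 8(b) applies at every vertex, and the tour is complete.

*Length.* We prove $\tau(n)\le\gamma n^2\log^2 n$ for $n\ge2$ by induction. Small $n$ are covered by taking the constant $\gamma$ large. None of the constants hidden below depends on $\gamma$ or $s$.

The slab tours cost
$$O(sn^2)+O(\gamma n^2\log^2 n/s).$$

An internal cell $\Delta$ has $O(w(\Delta))$ vertices in $Y(\Delta)$, and a leaf has $O(1)$. Apart from step 2, the work at $\Delta$ and at its leaf children therefore costs $O(w(\Delta)^2)$.

In step 2, the region $Z'$ has at most $w(\Delta)/s+10$ vertices, and fewer than $n$. If $w(\Delta)<s$, its tour costs $O(1)$. Otherwise it costs $O(w(\Delta)^2)$ to reach the start of its tour, and $O(\gamma\,w(\Delta)^2\log^2 n/s^2)$ to run it.

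Summing with Lemma 9 over all $s$ slabs gives an absolute constant $C$ such that
$$\tau(n)\le C\,s\,n^2\log n+\frac{C\gamma\,n^2\log^3 n}{s}.$$
Take $s=\lceil 2C\log n\rceil$. The second term is at most $\frac12\gamma n^2\log^2 n$. So is the first, once $\gamma$ is sufficiently large. ∎

**Theorem 2.** *Consider two edge-labelled triangulations of a set of $n$ points in the plane, no three collinear. If they satisfy the orbit condition, then $O(n^3\log^2 n)$ flips transform one into the other.*

*Proof.* Apply Lemma 11 to a box containing the points, and then apply Lemma 1. ∎

## 7 Conclusions

The largest possible diameter of a component of the edge-labelled flip graph of a simple polygon is $\Theta(n^3)$. For point sets, we have lowered the upper bound from $O(n^7)$ to $O(n^3\log^2 n)$.

It remains open whether $O(n^3)$ flips suffice for every point set. By Lemma 1, a complete tour of quadratic length would be enough. One of our logarithmic factors comes from the depth of the tree of cells, and the other from the number of slabs. We have also not treated polygons with holes, where shortest paths need not be unique and the sweep of Section 5 does not apply directly.
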